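\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}
\usepackage{hyperref}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\hn}[1]{|#1|_{\mathbb{H}^n}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\HW}{H\mathbb{W}^{s,G}(\Omega)}
\newcommand{\M}{\mathcal{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks

\begin{document}

\title[A short proof of regularity for nonlocal equations]{A short proof of regularity for nonlocal equations with general growth in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Fang and Zhang on local boundedness, H\"older continuity and the Harnack inequality for nonlocal $G$-Laplace equations in the Heisenberg group. All three follow from one test function and one De Giorgi iteration. The iteration runs over the level sets of $\phi^Nu$, where $\phi$ is a fixed cut-off function, and it needs smallness only of an integral of $g(u)$, where $g=G'$. No Sobolev or Poincar\'e inequality, logarithmic estimate, covering argument or interpolation is used.
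\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Let $\Omega$ be a bounded domain in the Heisenberg group $\Hn$, let $Q=2n+2$ and $s\in(0,1)$, and write $d(\xi,\eta)=\hn{\eta^{-1}\circ\xi}$. This paper concerns weak solutions of
\begin{equation}\label{main}
\mathrm{P.V.}\int_{\Hn}g\left(\frac{|u(\xi)-u(\eta)|}{d(\xi,\eta)^s}\right)\frac{u(\xi)-u(\eta)}{|u(\xi)-u(\eta)|}\,\frac{d\eta}{d(\xi,\eta)^{Q+s}}=0\quad\text{in }\Omega.
\end{equation}
The function $g:[0,\infty)\to[0,\infty)$ is a continuous increasing bijection, and our only further hypothesis is
\begin{equation}\label{pq}
1<p\le\frac{tg(t)}{G(t)}\le q<\infty\quad\text{for }t>0,\qquad G(t):=\int_0^tg(\tau)\,d\tau.
\end{equation}

For $g(t)=t^{p-1}$ in Euclidean space, boundedness, H\"older continuity and the Harnack inequality are due to Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16}. Cozzi \cite{Cozzi} obtained them for fractional De Giorgi classes. The corresponding results in $\Hn$ are in \cite{MPPP,PP}, and Orlicz growth in Euclidean space is treated in \cite{BKO,BKS,CKW22,CKW23,FZ23}. For recent extensions to metric measure spaces and to double phase problems, see \cite{Sch} and \cite{FZ26}.

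Fang and Zhang \cite{FZ} proved all three properties for \eqref{main} under \eqref{pq} alone. They use a Caccioppoli estimate and an Orlicz Sobolev--Poincar\'e inequality to run two De Giorgi iterations on shrinking balls. Their Harnack inequality requires in addition a measure-shrinking lemma, the Krylov--Safonov covering lemma, a separate tail estimate, and an interpolation and absorption argument that lowers the exponent in the supremum bound. Our purpose is to prove the same theorems with one energy estimate and one iteration, and with none of the other tools.

As in \cite{FZ}, let $L^g_s(\Hn)$ be the set of measurable $u:\Hn\to\mathbb R$ with
\[
\int_{\Hn}g\left(\frac{|u(\eta)|}{(1+\hn{\eta})^s}\right)\frac{d\eta}{(1+\hn{\eta})^{Q+s}}<\infty,
\]
and put
\[
\Tail(u;\xi_0,r)=\int_{\Hn\setminus B_r(\xi_0)}g\left(\frac{|u(\eta)|}{d(\xi_0,\eta)^s}\right)\frac{d\eta}{d(\xi_0,\eta)^{Q+s}}.
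\]
The energy space $\HW$ is recalled in Section \ref{sec-pre}. Suprema, infima and oscillations are essential ones. The constants $C$ and $\alpha$ in the following theorems depend only on $n,p,q,s$.

\begin{theorem}[Local boundedness]\label{thm-bdd}
Let $u\in\HW\cap L^g_s(\Hn)$ be a weak subsolution of \eqref{main}, and let $B_r=B_r(\xi_0)\subset\subset\Omega$. Then, for all $\delta\in(0,1]$,
\[
\sup_{B_{r/2}}u\le Cr^sG^{-1}\left(\delta^{-\frac{Q}{sp}}\fint_{B_r}G\left(\frac{u_+}{r^s}\right)d\xi\right)+r^sg^{-1}\bigl(\delta(r/2)^s\Tail(u_+;\xi_0,r/2)\bigr).
\]
\end{theorem}

In \cite[Theorem 1.1]{FZ} the power of $\delta$ is expressed through a Sobolev--Poincar\'e exponent. Remark \ref{rem-theta} shows that Theorem \ref{thm-bdd} contains that statement.

\begin{theorem}[H\"older continuity]\label{thm-hol}
Every weak solution $u\in\HW\cap L^g_s(\Hn)$ of \eqref{main} belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$, where $\alpha\in(0,1)$. If $B_R(\xi_0)\subset\subset\Omega$ and $0<r\le R$, then
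\[
\osc_{B_r(\xi_0)}u\le C\left(\frac rR\right)^\alpha\left[\sup_{B_R(\xi_0)}|u|+R^sg^{-1}\bigl(R^s\Tail(u;\xi_0,R)\bigr)\right].
\]
\end{theorem}

\begin{theorem}[Harnack inequality]\label{thm-har}
Let $u\in\HW\cap L^g_s(\Hn)$ be a weak solution of \eqref{main} with $u\ge0$ in $B_{2R}(\xi_0)\subset\subset\Omega$. Then
\[
\sup_{B_R(\xi_0)}u\le C\left(\inf_{B_R(\xi_0)}u+R^sg^{-1}\bigl(R^s\Tail(u_-;\xi_0,R)\bigr)\right).
\]
\end{theorem}

This contains \cite[Theorem 1.3]{FZ}, where the hypotheses are imposed on $B_{4R}(\xi_0)$. We prove it by comparing both the supremum and the infimum with
\begin{equation}\label{mass}
\M(u;\xi_0,R):=R^{-Q}\int_{B_R(\xi_0)}g\left(\frac{|u|}{R^s}\right)d\xi+R^s\Tail(u;\xi_0,R).
\end{equation}
The obstacle is that energy estimates involve $G(u)$, whereas $\M$ involves only $g(u)$. We avoid it by testing the equation with $\phi^m(\phi^Nu-k)_+$, for a fixed cut-off function $\phi$ and suitable $m$ and $N$. The level set $\{\phi^Nu>k\}$ is very thin where $\phi$ is small, and the interaction of this set with its complement makes up for every negative power of $\phi$ that occurs. The two sides of the energy estimate then contain the same integrand, so the part of size $G(u)$ is absorbed within each step of the iteration.

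Several ideas come from earlier work. Bounding the supremum and the infimum by one weighted integral is the known route for linear and fully nonlinear equations; see \cite[Theorem 5.1]{CS}, \cite{FR}, and in the parabolic case \cite{KW,LW}. The closest nonlinear results we know are the weak Harnack inequality of Ciani and Nakamura \cite[Theorem 4.6]{CN} and the work of Prasad \cite{Pra}, both for parabolic equations with power growth. The latter also reproves the elliptic Harnack inequality for $p>2$ through a weighted integral, using a continuity theorem, a point selection and an auxiliary Dirichlet problem. Our level sets are a variational counterpart of touching $u$ by a barrier that blows up at the boundary, as in \cite{CS}. The use of the interaction between a level set and its complement goes back to \cite{CCV,Cozzi}. Its lower bound in Lemma \ref{lem-DG} is a localized form of an observation of Savin and Valdinoci \cite{SV} (see also \cite[Lemma 6.1]{DPV}), and the induction on levels is that of De Giorgi and Stampacchia. Iterating the oscillation together with the tail is in the spirit of \cite{KMS}. What we believe to be new is the weighted iteration in Proposition \ref{prop-en} and Lemma \ref{lem-DG}. No result from the papers just cited is used in the proofs. As in \cite{FZ}, the constants are not claimed to be uniform as $s\to1$.

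Section \ref{sec-pre} fixes the notation. Section \ref{sec-en} contains the energy estimate, the iteration and the proof of Theorem \ref{thm-bdd}. Theorems \ref{thm-hol} and \ref{thm-har} are deduced in Sections \ref{sec-hol} and \ref{sec-har}.

\section{Preliminaries}
\label{sec-pre}

We write $C$ and $c$ for positive constants that depend only on $n,p,q,s$ and may change from line to line.

Points of $\Hn$ are pairs $\xi=(x,\tau)$, $\eta=(y,\tau')$ in $\mathbb R^{2n}\times\mathbb R$, with
\[
\xi\circ\eta=\bigl(x+y,\tau+\tau'+\tfrac12b(x,y)\bigr),\qquad b(x,y)=\sum_{i=1}^n(x_iy_{n+i}-x_{n+i}y_i),
\]
and $\hn{\xi}=(|x|^4+\tau^2)^{1/4}$. Since $\hn{\xi}^2=\bigl||x|^2+\mathrm i\tau\bigr|$ and $|x\cdot y+\mathrm ib(x,y)|\le|x||y|$, we have the well-known inequality
\[
\hn{\xi\circ\eta}^2\le\hn{\xi}^2+\hn{\eta}^2+\bigl|2x\cdot y+\tfrac{\mathrm i}2b(x,y)\bigr|\le(\hn{\xi}+\hn{\eta})^2 .
\]
Thus $d$ is a left-invariant metric. It is homogeneous under the dilations $D_r(x,\tau)=(rx,r^2\tau)$, and its balls have Lebesgue measure $|B_r(\xi)|=|B_1|r^Q$. In particular, for $\beta>0$,
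\[
\int_{B_r(\xi)}d(\xi,\eta)^{\beta-Q}\,d\eta=\frac{Q|B_1|}{\beta}r^\beta,\qquad
\int_{\Hn\setminus B_r(\xi)}d(\xi,\eta)^{-\beta-Q}\,d\eta=\frac{Q|B_1|}{\beta}r^{-\beta}.
\]
We abbreviate $d(\xi,\eta)$ to $d$ when no confusion can arise.

By \eqref{pq}, $t^{-p}G(t)$ is nondecreasing and $t^{-q}G(t)$ is nonincreasing. Hence $G(2t)\le2^qG(t)$ and
\begin{equation}\label{dbl}
\frac pq\,a^{p-1}g(t)\le g(at)\le\frac qp\,a^{q-1}g(t)\qquad\text{for }a\ge1,\ t\ge0.
\end{equation}
It follows that $g(t_1+t_2)\le C(g(t_1)+g(t_2))$ and that
\begin{equation}\label{inv}
g(t)\le K\bigl(g(t_1)+g(t_2)\bigr)\quad\Longrightarrow\quad t\le C(K,p,q)(t_1+t_2).
\end{equation}

Let $\mathcal C_\Omega=(\Omega\times\Hn)\cup(\Hn\times\Omega)$. The space $\HW$ consists of the measurable functions $u:\Hn\to\mathbb R$ with
\[
\int_\Omega G(|u|)\,d\xi+\iint_{\mathcal C_\Omega}G\left(\frac{|u(\xi)-u(\eta)|}{d^s}\right)\frac{d\xi\,d\eta}{d^Q}<\infty.
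\]
It is a vector space that contains the constants and is closed under $u\mapsto u_+$. It is also closed under multiplication by a Lipschitz function $\zeta:\Hn\to[0,1]$. Indeed, for $\xi\in\Omega$,
\[
|(\zeta u)(\xi)-(\zeta u)(\eta)|\le|u(\xi)-u(\eta)|+C_\zeta|u(\xi)|\min\{d,1\},
\]
and $\int_{\Hn}G(t\min\{d^{1-s},d^{-s}\})\,d^{-Q}\,d\eta\le CG(t)$ by convexity.

\begin{definition}
A function $u\in\HW$ is a weak subsolution of \eqref{main} if
\begin{equation}\label{weak}
\iint_{\mathcal C_\Omega}g\left(\frac{|u(\xi)-u(\eta)|}{d^s}\right)\frac{u(\xi)-u(\eta)}{|u(\xi)-u(\eta)|}\bigl(\psi(\xi)-\psi(\eta)\bigr)\frac{d\xi\,d\eta}{d^{Q+s}}\le0
\end{equation}
for all nonnegative $\psi\in\HW$ with compact support in $\Omega$. It is a weak supersolution if $-u$ is a weak subsolution, and a weak solution if it is both.
\end{definition}

The integral in \eqref{weak} converges absolutely, because $g(t_1)t_2\le q(G(t_1)+G(t_2))$. From now on, all sub- and supersolutions are taken in $\HW\cap L^g_s(\Hn)$. Adding a constant preserves both classes.

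With $\langle\eta\rangle=\max\{1,\hn{\eta}\}$, the quantity \eqref{mass} at unit scale is
\[
\M(f):=\M(f;0,1)=\int_{\Hn}g\left(\frac{|f(\eta)|}{\langle\eta\rangle^s}\right)\frac{d\eta}{\langle\eta\rangle^{Q+s}}.
\]
It is finite for $f\in L^g_s(\Hn)$. By \eqref{dbl}, for every constant $\ell\ge0$,
\begin{equation}\label{Mprop}
\M(|f|+\ell)\le C\bigl(\M(f)+g(\ell)\bigr),\qquad\int_{B_2(0)}g(|f|)\,d\xi\le C\M(f).
\end{equation}

Finally, we record two scalings of a subsolution $u$.
\begin{itemize}
\item[($a$)] The function $\tilde u(\xi)=R^{-s}u(\xi_0\circ D_R\xi)$ is a subsolution in the rescaled domain, with the same $g$. Moreover, $\Tail(\tilde u_\pm;0,1)=R^s\Tail(u_\pm;\xi_0,R)$ and $\M(\tilde u_\pm)=\M(u_\pm;\xi_0,R)$.
\item[($b$)] For $\ell>0$, the function $u/\ell$ is a subsolution for $g_\ell(t)=g(\ell t)/g(\ell)$. This $g_\ell$ satisfies \eqref{pq} with the same $p,q$, and $g_\ell(1)=1$. The value of $\M(u_+)$ is divided by $g(\ell)$.
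\end{itemize}

\section{Energy estimates and boundedness}
\label{sec-en}

In this section $B_1$ and $B_2$ are centered at the origin, $B_2\subset\subset\Omega$, and $v$ is a weak subsolution of \eqref{main}. We fix
\[
\phi(\xi)=\min\{1,(2-\hn{\xi})_+\},\qquad\kappa=\frac Q{sp},\qquad m=Q+q,\qquad N=\frac{m\kappa}{p-1}.
\]
The function $\phi$ is $1$-Lipschitz, equals $1$ in $B_1$ and vanishes outside $B_2$. For $k\ge0$ put
\[
U=\phi^Nv,\qquad A_k=\{U>k\}\subset B_2,\qquad
J(\xi,\eta)=g\left(\frac{(v(\xi)-v(\eta))_+}{d^s}\right)\frac1{d^{Q+s}}.
\]
Note that $\int_{A_k}Ug(v)\,d\xi\le q\int_{B_2}G(v_+)\,d\xi<\infty$.

\begin{proposition}\label{prop-en}
For every $k\ge0$,
\begin{equation}\label{energy}
\int_{A_k}\phi^m(U-k)\left(\int_{\Hn\setminus A_k}J(\xi,\eta)\,d\eta\right)d\xi\le C\int_{A_k}U\bigl(g(v)+\M(v_+)\bigr)\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=\phi^mU=\phi^{m+N}v$. The function $\psi=\phi^m(U-k)_+=(V-k\phi^m)_+$ is an admissible test function. By symmetry, \eqref{weak} says that $\iint J(\xi,\eta)(\psi(\xi)-\psi(\eta))\,d\eta\,d\xi\le0$. Separating the positive and negative parts of the integrand gives
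\[
\iint J(\xi,\eta)\bigl(\psi(\xi)-\psi(\eta)\bigr)_+\,d\eta\,d\xi\le\iint J(\eta,\xi)\bigl(\psi(\xi)-\psi(\eta)\bigr)_+\,d\eta\,d\xi .
\]
The left side dominates the left side of \eqref{energy}. The integrand on the right vanishes unless
\[
\xi\in A_k,\qquad v(\eta)>v(\xi)>0,\qquad\psi(\eta)<\psi(\xi).
\]
Consider such a pair. Necessarily $\phi(\eta)<\phi(\xi)$, so $\psi(\eta)\ge V(\eta)-k\phi(\xi)^m$ and
\begin{equation}\label{bad}
0<\psi(\xi)-\psi(\eta)\le V(\xi)-V(\eta)\le V(\xi).
\end{equation}

Suppose first that $t:=d/\phi(\xi)<1/2$. Then $V(\eta)\ge(1-t)^{m+N}\phi(\xi)^{m+N}v(\eta)$. Combining this first with $V(\eta)<V(\xi)$, and then with $v(\eta)>v(\xi)$, we get
\[
v(\eta)-v(\xi)\le Ct\,v(\xi),\qquad V(\xi)-V(\eta)\le Ct\,V(\xi).
\]
Since $d\le1$, \eqref{dbl} and \eqref{bad} yield
\[
J(\eta,\xi)\bigl(\psi(\xi)-\psi(\eta)\bigr)\le C\phi(\xi)^{-q}\,V(\xi)\,g(v(\xi))\,d^{1-s-Q}.
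\]
The last factor is integrable in $\eta$ over $B_1(\xi)$.

Suppose next that $d\ge\phi(\xi)/2$. Then $\langle\eta\rangle\le2+d\le5d/\phi(\xi)$, and \eqref{dbl} and \eqref{bad} yield
\[
J(\eta,\xi)\bigl(\psi(\xi)-\psi(\eta)\bigr)\le C\phi(\xi)^{-Q-sq}\,V(\xi)\,g\left(\frac{v_+(\eta)}{\langle\eta\rangle^s}\right)\frac1{\langle\eta\rangle^{Q+s}}.
\]
As $m=Q+q$, both $\phi^{-q}V$ and $\phi^{-Q-sq}V$ are at most $U$ on $A_k$. Integration in $\eta$ and then in $\xi$ gives \eqref{energy}.
\end{proof}

The next lemma is the only De Giorgi iteration in the paper.

\begin{lemma}\label{lem-DG}
There is $\varepsilon=\varepsilon(n,p,q,s)>0$ with the following property. If $\ell>0$, $T\ge1$,
\[
\M(v_+)\le Tg(\ell)\qquad\text{and}\qquad\int_{A_\ell}g(v)\,d\xi\le\varepsilon T^{-\kappa}g(\ell),
\]
then $v\le2\ell$ almost everywhere in $B_1$.
\end{lemma}

\begin{proof}
By scaling ($b$) we may assume that $\ell=1$ and $g(1)=1$. On $A_1$ we have $v>\phi^{-N}$. So \eqref{dbl} and the choice of $N$ give
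\begin{equation}\label{thin}
g(v)\ge1\quad\text{and}\quad g(v)\ge\tfrac pq\,\phi^{-m\kappa}\qquad\text{on }A_1 .
\end{equation}
Put $\nu(k)=\int_{A_k}g(v)\,d\xi$. We claim that
\begin{equation}\label{ind}
\nu(2-2^{-j})\le\varepsilon T^{-\kappa}2^{-jq\kappa}\qquad\text{for }j=0,1,2,\dots
\end{equation}
This gives $|A_2|=0$, which proves the lemma because $U=v$ in $B_1$.

The case $j=0$ is the hypothesis. Assume \eqref{ind} for some $j$, and let $k=2-2^{-j}$ and $h=2^{-j-1}$. We shall choose a small $\gamma\in(0,1)$ first and $\varepsilon$ afterwards; the constants $C,c$ below depend on neither. For $\xi\in A_{k+h}$, define $r=r(\xi)$ by
\[
r^{sp}=\gamma\,T^{-1}h^q\phi(\xi)^m .
\]
Since $m>q>sp$, we have $r\le\gamma^{1/(sp)}h\phi(\xi)\le1$. Hence, if $\gamma$ is small,
\begin{equation}\label{flat}
(1-h/4)\,\phi(\xi)^N\le\phi(\eta)^N\le2\phi(\xi)^N\qquad\text{for }\eta\in B_r(\xi).
\end{equation}
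By \eqref{thin}, \eqref{flat} and \eqref{ind},
\[
|A_k\cap B_r(\xi)|\le C\phi(\xi)^{m\kappa}\nu(k)\le C\varepsilon\bigl(T^{-1}h^q\phi(\xi)^m\bigr)^\kappa=C\varepsilon\gamma^{-\kappa}r^Q\le\tfrac12|B_r|,
\]
provided that $\varepsilon$ is small in terms of $\gamma$. Thus at least half of $B_r(\xi)$ lies outside $A_k$.

Since $k+h\le2$, we have $k/(k+h)\le1-h/2\le(1-h/4)^2$. Therefore $U(\xi)-k\ge hU(\xi)/2$, and every $\eta\in B_r(\xi)\setminus A_k$ satisfies
\[
v(\eta)\le\frac k{\phi(\eta)^N}\le\frac{k\,v(\xi)}{(1-h/4)(k+h)}\le(1-h/4)\,v(\xi).
\]
Using \eqref{dbl}, we conclude that at the point $\xi$
\begin{align*}
\phi^m(U-k)\int_{\Hn\setminus A_k}J(\xi,\eta)\,d\eta
&\ge c\,h\phi^mU\,g\left(\frac{hv}{4r^s}\right)r^{-s}\\
&\ge c\,h^q\phi^mr^{-sp}\,Ug(v)=\frac{cT}{\gamma}\,Ug(v).
\end{align*}

Insert this into \eqref{energy}. On $A_k$ we have $\M(v_+)\le T\le Tg(v)$, and on $A_k\setminus A_{k+h}$ we have $U\le2$. So the finite number $I=\int_{A_{k+h}}Ug(v)\,d\xi$ satisfies
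\[
I\le C\gamma\int_{A_k}Ug(v)\,d\xi\le C\gamma\bigl(I+2\nu(k)\bigr).
\]
Fix $\gamma$ so small that \eqref{flat} holds and $4C\gamma\le2^{-q\kappa}$. Then $I$ can be absorbed on the left, and $\nu(k+h)\le I\le2^{-q\kappa}\nu(k)$. This is \eqref{ind} for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
By scaling ($a$) with $R=r/2$, it suffices to take $\xi_0=0$, $r=2$ and to prove $\sup_{B_1}u\le Ka_1+a_2$ for some $K=K(n,p,q,s)\ge1$, where
\[
G(a_1)=\delta^{-\kappa}\fint_{B_2}G(2^{-s}u_+)\,d\xi,\qquad g(a_2)=\delta\,\Tail(u_+;0,1).
\]
Take any $\ell$ with $2\ell>Ka_1+a_2$. By convexity, $G(a_1)\le K^{-1}G(2\ell)\le CK^{-1}\ell g(\ell)$. Hence
\[
\int_{B_2\cap\{u>\ell\}}g(u)\,d\xi\le\frac q\ell\int_{B_2}G(u_+)\,d\xi\le C_1K^{-1}\delta^\kappa g(\ell),
\]
and consequently
\[
\M(u_+)\le|B_1|g(\ell)+C_1g(\ell)+\delta^{-1}g(2\ell)\le C_2\delta^{-1}g(\ell).
\]
Here $C_1,C_2\ge1$ do not depend on $K$. Choose $K$ with $C_1K^{-1}\le\varepsilon C_2^{-\kappa}$. Since $A_\ell\subset B_2\cap\{u>\ell\}$ for $v=u$, Lemma \ref{lem-DG} applies with $T=C_2/\delta$ and gives $\sup_{B_1}u\le2\ell$. Now let $2\ell$ decrease to $Ka_1+a_2$.
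\end{proof}

\begin{remark}\label{rem-theta}
In \cite[Theorem 1.1]{FZ} the factor $\delta^{-Q/(sp)}$ is replaced by $\delta^{-\theta/(\theta-1)}$. There $\theta=\theta(Q,s)>1$ is an exponent for which
\[
\left(\fint_{B_1}G\bigl(|f-(f)_{B_1}|\bigr)^\theta d\xi\right)^{1/\theta}\le C_G\int_{B_1}\int_{B_1}G\left(\frac{|f(\xi)-f(\eta)|}{d^s}\right)\frac{d\xi\,d\eta}{d^Q}
\]
holds for every admissible $G$, with $(f)_{B_1}$ the mean of $f$. Take $G(t)=t^{p_0}$ with $1<p_0<2$, and let $f$ be a bump of height one and width $\rho\to0$. This gives $\rho^{Q/\theta}\lesssim\rho^{Q-sp_0}$, so $\theta/(\theta-1)\ge Q/(sp_0)$. Letting $p_0\downarrow1$, we get $\theta/(\theta-1)\ge Q/s>Q/(sp)$. Since $\delta\le1$, Theorem \ref{thm-bdd} implies the estimate in \cite{FZ}.
\end{remark}

\section{H\"older regularity}
\label{sec-hol}

Proposition \ref{prop-en} and Lemma \ref{lem-DG} also give a weak Harnack inequality.

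\begin{lemma}\label{lem-low}
Let $u$ be a weak supersolution of \eqref{main} with $u\ge0$ in $B_{2R}(\xi_0)\subset\subset\Omega$. Then
\[
\M(u_+;\xi_0,R)\le C\left(g\Bigl(R^{-s}\inf_{B_R(\xi_0)}u\Bigr)+R^s\Tail(u_-;\xi_0,R)\right).
\]
\end{lemma}

\begin{proof}
By scaling ($a$), let $\xi_0=0$ and $R=1$, so that $\Tail(u_-;0,1)=\M(u_-)$. It suffices to show that $\M(u_+)\le Cg(\ell)$ whenever $\ell>\inf_{B_1}u$ and $g(\ell)\ge\M(u_-)$.

We use the notation of Section \ref{sec-en} for the subsolution $v=3\ell-u$. It satisfies $v\le3\ell$ in $B_2$ and $v_+\le3\ell+u_-$ everywhere. By \eqref{Mprop}, $\M(v_+)\le Tg(\ell)$ with $T=T(n,p,q,s)\ge1$. Since $\sup_{B_1}v>2\ell$, Lemma \ref{lem-DG} forces
\[
\varepsilon T^{-\kappa}g(\ell)<\int_{A_\ell}g(v)\,d\xi\le g(3\ell)|A_\ell|.
\]
Hence $|A_\ell|\ge c$.

Now apply \eqref{energy} with $k=0$. Its right side is at most $C\ell g(\ell)$. For $\xi\in A_\ell$ we have $\phi^N>1/3$, so $\phi^mU\ge c\ell$. Moreover, $\{v<0\}$ is disjoint from $A_0$, and $d(\xi,\eta)\le3\langle\eta\rangle$. Thus
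\[
\int_{\Hn\setminus A_0}J(\xi,\eta)\,d\eta\ge\int_{\Hn}g\left(\frac{v_-(\eta)}{d^s}\right)\frac{d\eta}{d^{Q+s}}\ge c\,\M(v_-).
\]
Therefore $c\ell|A_\ell|\M(v_-)\le C\ell g(\ell)$, and so $\M(v_-)\le Cg(\ell)$. Since $u_+\le3\ell+v_-$, the claim follows from \eqref{Mprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hol}]
Theorem \ref{thm-bdd}, applied to $\pm u$, shows that $u$ is locally bounded. All balls below are centered at $\xi_0$. The compact intervals $[\inf_{B_r}u,\sup_{B_r}u]$, $0<r\le R$, are nested, so they have a common point $a$. Put
\[
\omega(r)=\osc_{B_r}u,\qquad\tau(r)=r^sg^{-1}\bigl(r^s\Tail(u-a;\xi_0,r)\bigr).
\]
Let $0<r\le R$ and $\rho=\lambda r$, where $\lambda\in(0,1/2)$ will be fixed below. We claim that
\begin{equation}\label{system}
\omega(r)\le C_3\bigl(\omega(r)-\omega(\rho)+\lambda^s\tau(r)\bigr),\qquad
\tau(\rho)\le C_3\bigl(\omega(r)+\lambda^s\tau(r)\bigr),
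\end{equation}
with $C_3\ge2$ independent of $\lambda$.

One of the solutions $u-\inf_{B_r}u$ and $\sup_{B_r}u-u$ is at least $\omega(r)/2$ on at least half of $B_\rho$. Call it $w$. Then $\M(w_+;\xi_0,\rho)\ge c\,g(\omega(r)/\rho^s)$. Since $0\le w\le\omega(r)$ in $B_r$, we have $\inf_{B_\rho}w\le\omega(r)-\omega(\rho)$. Also, $w_-$ vanishes in $B_r$ and $w_-\le|u-a|$ everywhere, so $\rho^s\Tail(w_-;\xi_0,\rho)\le g(\tau(r)/r^s)$. Lemma \ref{lem-low} on $B_\rho$ and \eqref{inv} now give the first inequality in \eqref{system}.

For the second, split the tail at radius $r$ and use $|u-a|\le\omega(r)$ in $B_r$:
\[
g\bigl(\tau(\rho)/\rho^s\bigr)=\rho^s\Tail(u-a;\xi_0,\rho)\le Cg\bigl(\omega(r)/\rho^s\bigr)+g\bigl(\tau(r)/r^s\bigr).
\]
Then apply \eqref{inv}.

Set $\sigma=1/(2C_3^2)$ and $E=\omega+\sigma\tau$. Fix $\lambda$ by $\lambda^s=\sigma/4$, and $\alpha\in(0,1)$ by $\lambda^\alpha=1-1/(2C_3)$. From \eqref{system},
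\[
E(\lambda r)\le\Bigl(1-\frac1{2C_3}\Bigr)\omega(r)+2\lambda^s\tau(r)\le\lambda^\alpha E(r).
\]
Hence $\omega(\lambda^jR)\le\lambda^{j\alpha}E(R)$ for all $j\ge0$. As $\omega$ is nondecreasing, $\omega(r)\le\lambda^{-\alpha}(r/R)^\alpha E(R)$ for $0<r\le R$. Finally, $|a|\le\sup_{B_R}|u|$, so \eqref{dbl} and \eqref{inv} give
\[
E(R)\le C\Bigl[\sup_{B_R}|u|+R^sg^{-1}\bigl(R^s\Tail(u;\xi_0,R)\bigr)\Bigr].
\]
This proves the oscillation estimate. For small fixed $R$ the bracket is locally bounded in $\xi_0$, so $u$ has a representative in $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{proof}

\section{Harnack inequalities}
\label{sec-har}

It remains to bound the supremum by the quantity that Lemma \ref{lem-low} controls.

\begin{lemma}\label{lem-up}
Let $u$ be a weak subsolution of \eqref{main}, and let $B_{2R}(\xi_0)\subset\subset\Omega$. Then
\[
g\Bigl(R^{-s}\sup_{B_R(\xi_0)}u_+\Bigr)\le C\M(u_+;\xi_0,R).
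\]
\end{lemma}

\begin{proof}
By scaling ($a$), let $\xi_0=0$ and $R=1$. By \eqref{Mprop}, there is $C_4=C_4(n,p,q,s)$ such that the hypotheses of Lemma \ref{lem-DG} hold for $v=u$ and $T=1$ whenever $g(\ell)>C_4\M(u_+)$. For every such $\ell$ we get $g(\sup_{B_1}u_+)\le g(2\ell)\le Cg(\ell)$. Let $g(\ell)$ decrease to $C_4\M(u_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-har}]
By Lemmas \ref{lem-up} and \ref{lem-low},
\begin{align*}
g\Bigl(R^{-s}\sup_{B_R(\xi_0)}u\Bigr)&\le C\M(u_+;\xi_0,R)\\
&\le C\left(g\Bigl(R^{-s}\inf_{B_R(\xi_0)}u\Bigr)+R^s\Tail(u_-;\xi_0,R)\right).
\end{align*}
The theorem follows from \eqref{inv}.
\end{proof}

\end{document}
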